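# The arithmetic degrees of the ω-REA sets are not dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ω-REA sets are to the arithmetic degrees what the c.e. sets are to the Turing degrees. We show that the analogue of the Sacks Density Theorem fails for them at both ends: their arithmetic degrees have a minimal nonzero element and a maximal incomplete element. The main construction gives a non-arithmetic ω-REA set $A$ such that every function arithmetic in $A$ is either arithmetically bounded or arithmetically equivalent to $A$.

## 1. Introduction

Write $B\le_a A$ if $B\le_T A^{(n)}$ for some $n$. An *ω-REA operator* has the form $J(X)=\bigoplus_n J_n(X)$, where
$$J_0(X)=X,\qquad J_{n+1}(X)=J_n(X)\oplus W_{f(n)}^{J_n(X)}$$
and $f$ is computable. The *ω-REA sets* are the sets $J(\emptyset)$. Each is an *arithmetical singleton*, that is, the unique solution of an arithmetical formula. Let $\mathcal R_a$ be the partial order of their arithmetic degrees. Its greatest element is the degree of $\emptyset^{(\omega)}$.

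### Previous results

Jockusch and Shore [4] introduced these sets and proposed studying them by analogy with the c.e. sets. Harrington constructed arithmetically incomparable ω-REA sets (see [2, 8]). M. Simpson [8] showed that all the ω-jump classes contain ω-REA sets, and that $\mathcal R_a$ has a minimal pair joining to $\emptyset^{(\omega)}$.

To my knowledge, it was not known whether the density and splitting theorems of Sacks [6] hold in $\mathcal R_a$. The closest result is due to Gerdes [1], who constructed a $\Pi^0_2$ singleton of minimal arithmetic degree. His construction does not give an ω-REA set. He describes the obstacles to transferring Sacks's density argument, and conjectures that some ω-REA set has minimal arithmetic degree.

### New results

**Theorem A.** There is an ω-REA operator $J$ such that, for every $X$, the set $A=J(X)$ has the following properties.

1. $A\not\le_a X$, and $A^{(\omega)}\equiv_T X^{(\omega)}$.
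2. For every total function $g\le_a A$, either $g$ is majorized by a function arithmetic in $X$, or $A\le_T g\oplus X^{(k)}$ for some $k$.

**Theorem B.** $\mathcal R_a$ is neither downward dense nor upward dense. More strongly:

1. There is an ω-REA set $A>_a\emptyset$ such that no arithmetical singleton $B$ satisfies $\emptyset<_a B<_a A$.
2. There is an ω-REA set $X<_a\emptyset^{(\omega)}$ such that no arithmetical singleton $B$ satisfies $X<_a B<_a\emptyset^{(\omega)}$.

In particular, the analogue of the Sacks Splitting Theorem also fails in $\mathcal R_a$.

Gerdes's conjecture asks for minimality among *all* arithmetic degrees, and I do not prove it. Theorem A shows that any degree strictly below that of $J(\emptyset)$ contains only arithmetically bounded functions.

### Sources of the method

The plan is that of Teutsch [10, Chapter 6]: build an extra requirement into a uniform jump inversion, then use the recursion theorem to meet it at every jump level. The fixed-point device goes back to Sacks [7]. Towers of jump inversions producing non-arithmetic sets are due to Harrington [2, 9] and were developed for ω-REA sets in [8]. Our nested orders are modelled on Montalbán's true stages [5], and Lemma 4 is a version of Jockusch–Shore pseudo-jump inversion [3].

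The new ingredients are the "loose" stages of Lemma 3 and their use in Proposition 6.

Throughout, "effectively" and "uniformly" mean that indices are computed from the given indices by total procedures that do not depend on the oracle.

## 2. Systems of stages

A *system* assigns to each stage $s\ge1$ a bit, saying whether $s$ is *marked*, and *parents* $p_k(s)<s$ for $k\in\omega$. Write $r\le_k s$ if $r$ is obtained from $s$ by zero or more applications of $p_k$. We require:

- **(S1)** $p_0(s)=s-1$.
- **(S2)** $p_{k+1}(s)\le_{k+1}p_k(s)$. Hence $p_k(s)$ is nonincreasing in $k$. Call its limit $p_\omega(s)$.
- **(S3)** $p_k(s)=p_\omega(s)$ whenever $k>p_\omega(s)$.

The data at each stage have a finite code, so we regard a system $\mathcal U$ as a function. Its restriction $\mathcal U{\restriction}n$ to stages $0,\dots,n$ is a *finite system*. A stage $s$ is *quiet* if it is unmarked and all its parents equal $s-1$. A quiet stage can always be appended to a finite system.

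Each $\le_k$ is a tree order with root $0$. By (S2) and induction on $s$, $r\le_{k+1}s$ implies $r\le_k s$. The intersection $\le_\omega$ of these orders is the tree order with parent function $p_\omega$. We also have
$$r\le s\le t,\quad r\le_{k+1}t,\quad s\le_k t\quad\Longrightarrow\quad r\le_{k+1}s. \tag{1}$$
Indeed, if $s<t$, then by (S2) the hypotheses still hold with $p_k(t)$ in place of $t$. So (1) follows by induction on $t$.

Define
$$S_0=\omega,\qquad S_{k+1}=\{r\in S_k: r\le_{k+1}s\text{ for all }s\in S_k\text{ with }s\ge r\},\qquad T=\bigcap_k S_k .$$
The members of $T=T(\mathcal U)$ are the *true* stages. A system is *good* if it has an infinite $\le_\omega$-chain.

**Lemma 1.** Let $C$ be an infinite $\le_\omega$-chain in a system.

1. $S_k$ is the $\le_k$-downward closure of $C$, and $T$ is its $\le_\omega$-downward closure. Thus $T$ is the unique infinite $\le_\omega$-branch. For true $t$, we have $S_k\cap[0,t]=\{r:r\le_k t\}$.
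2. If the system is $Z$-computable, then each $S_k$ is arithmetic in $Z$. Moreover $T\oplus Z\equiv_T J(Z)$ uniformly, for an ω-REA operator $J$ found effectively from the index of the system.

*Proof.* (1) Use induction on $k$, the case $k=0$ being clear. Suppose $r$ is $\le_{k+1}$-below a member of $C$. Then $r\in S_k$. Given $s\in S_k$ with $s\ge r$, apply (1) with a large $t\in C$ to get $r\le_{k+1}s$. So $r\in S_{k+1}$. Conversely, each $r\in S_{k+1}$ is $\le_{k+1}$-below all large members of $C$, since $C\subseteq S_k$. The remaining assertions follow because the $\le_k$-predecessors of a stage are linearly ordered.

(2) The complement of $S_{k+1}$ is uniformly c.e. in $S_k\oplus Z$. Let $J$ adjoin these complements in turn. By part 1, $T\oplus Z$ computes the $S_k$ uniformly.

For the converse we show that $r\in T$ iff $r\in S_r$. Suppose $r\notin T$, and let $t$ be the least true stage above $r$. Then $p_\omega(t)<r$, so $p_r(t)<r$ by (S3). Hence $r\not\le_r t$, and $r\notin S_r$. ∎

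Stage $v$ *sees* a computation with oracle $T\oplus Z$ if that computation converges within $v$ steps when $T$ is replaced by the characteristic string of $\{r:r\le_\omega v\}$ on $[0,v]$. Seen computations persist along $\le_\omega$. In a good system, true stages see only correct computations, and every convergent computation is seen by all large true stages.

We will use the following compactness fact.

**(K)** Let $\mathcal U$ be good, and let $H$ be a total function. Suppose that for every true $a$, the next true stage is at most $H(a)$. Then $T(\mathcal U)\le_T H\oplus\mathcal U$.

To see this, consider the sequences $0=a_0<a_1<\cdots$ with $p_\omega(a_{i+1})=a_i$ and $a_{i+1}\le H(a_i)$. They form a tree that is computable and computably bounded relative to $H\oplus\mathcal U$. Its unique infinite path lists $T(\mathcal U)$.

## 3. Approximation and rewinding

**Lemma 2 (approximation).** From any index $i$ we can effectively obtain a $Z$-computable system $\mathcal W$ with the following property. If $\Phi_i^{Z'}$ is a system $\mathcal U$, then there is a strictly increasing map $\iota$, uniformly computable in $Z'$, such that $\iota(0)=1$ and, for $s\ge1$,
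$$p_{k+1}(\iota(s))=\iota(p_k(s)),\qquad \iota(s)\text{ has the same mark as }s.$$
If $\mathcal U$ is good, then so is $\mathcal W$, and uniformly
$$T(\mathcal W)\le_T T(\mathcal U)\oplus Z',\qquad \mathcal U\oplus T(\mathcal U)\le_T T(\mathcal W)\oplus Z.$$

*Proof.* Take the longest initial part of the stage-$v$ approximation to $\Phi_i^{Z'}$ that is a finite system with last stage at most $v$. Pad it with quiet stages to a finite system $\sigma_v$ with last stage $v$. If $\Phi_i^{Z'}$ is a system $\mathcal U$, then $\sigma_v\to\mathcal U$.

Each stage $v\ge1$ of $\mathcal W$ will carry a finite system $\tau_v$, with last stage $n<v$, and a list $1=v_0<\dots<v_n=v$. We maintain two properties:

- stage $v_j$ carries $\tau_v{\restriction}j$ and the list $v_0,\dots,v_j$;
- $p_{k+1}(v_j)=v_{p_k(j)}$ for $1\le j\le n$, where $p_k(j)$ is taken in $\tau_v$.

Stage $1$ is quiet and carries the system with the single stage $0$. Given stage $v$, let $j$ be largest with $\tau_v{\restriction}j=\sigma_v{\restriction}j$. Stage $v+1$ carries $\tau_{v+1}=\sigma_v{\restriction}(j+1)$ and the list $v_0,\dots,v_j,v+1$. Give it the mark of $j+1$ in $\tau_{v+1}$, and put
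$$p_0(v+1)=v,\qquad p_{k+1}(v+1)=v_{p_k(j+1)}.$$
The first instance of (S2) holds because $p_1(v+1)=v_j\le_1 v$. The other instances are inherited from $\tau_{v+1}$. So is (S3), because $v_a\ge a+1$ for every $a$.

Fix $n$, and wait until all later $\sigma_v$ extend $\mathcal U{\restriction}n$. From then on, the agreement of $\tau_v$ with $\mathcal U{\restriction}n$ grows at each step until it is complete. After that, $v_0,\dots,v_n$ never change. Let $\iota(n)$ be the final value of $v_n$.

If $\mathcal U$ is good, then $T(\mathcal W)=\{0\}\cup\iota[T(\mathcal U)]$ by Lemma 1. Together with $\tau_{\iota(s)}=\mathcal U{\restriction}s$, this gives both reductions. ∎

The *coding version* of Lemma 2 first changes the marks of $\mathcal U$ so that $s$ is marked iff $s-1\in Z'$. For good $\mathcal U$ it gives, uniformly,
$$T(\mathcal W)\oplus Z\equiv_T T(\mathcal U)\oplus Z'. \tag{2}$$

The next construction copies a system. Whenever it finds a better image for an earlier stage $s$, it adopts that image and resumes copying from $s$.

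**Lemma 3 (rewinding).** Suppose the following are $Z$-computable:

- a system $\mathcal U$;
- a set $L$ of nonzero stages of $\mathcal U$, called *loose*;
- a *score* $\operatorname{sc}(s,\tau)\in\{0,\dots,s+1\}$, defined for all $s$ and all finite systems $\tau$.

We can effectively obtain a $Z$-computable system $\mathcal V$ and a strictly increasing $Z'$-computable map $\beta$ with the properties below. Write $\operatorname{sc}(s,v)$ for $\operatorname{sc}(s,\mathcal V{\restriction}v)$. For $s\ge1$ put $\alpha(s)=\beta(s-1)+1$, so that $\alpha(s)\ge s$.

- **(R1)** If $r\le_k s$, then $\beta(r)\le_k\beta(s)$.
- **(R2)** $p_k(\alpha(s))=\beta(p_k(s))$, and $\alpha(s)$ has the same mark as $s$. If $s\notin L$, then $\alpha(s)\le_\omega\beta(s)$.
- **(R3)** If $v>\beta(s)$ is eligible for $s$, then $\operatorname{sc}(s,v)\le\operatorname{sc}(s,\beta(s))$.

Here $v$ is *eligible* for $s\notin L$ if $\beta(s)\le_\omega v$. It is eligible for $s\in L$ if $\beta(p_k(s))\le_k v$ for all $k$.

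If $\mathcal U$ is good, then so is $\mathcal V$. In that case $\beta$ sends true stages to true stages, and $T(\mathcal V)\le_T T(\mathcal U)\oplus Z'$ uniformly.

*Proof.* We maintain a list $b_0<\dots<b_n$, where $b_n$ is the last stage built, such that
$$b_{p_k(s)}\le_k b_s\qquad(1\le s\le n,\ k\in\omega). \tag{3}$$
Start with $b_0=0$. At each step create the stage $v=b_n+1$, with the mark of $n+1$ and with parents $p_k(v)=b_{p_k(n+1)}$. Then (S1) is immediate, (S2) follows from (3), and (S3) follows from $b_a\ge a$.

Now look for the least $s\le n$ such that $v$ is eligible for $s$, using the current list in place of $\beta$, and $\operatorname{sc}(s,v)>\operatorname{sc}(s,b_s)$. If there is one, *rewind at $s$*: replace the list by $b_0,\dots,b_{s-1},v$. Otherwise append $v$ to the list. Both actions preserve (3).

The entry $b_0$ changes only when its score increases, so it settles. When $b_{s-1}$ receives its final value, it is the last entry of the list. The next stage created is therefore $\alpha(s)$, and it is appended as $b_s$. Afterwards $b_s$ changes only when its score increases, so it settles too. Let $\beta(s)$ be its final value.

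Now (R1) follows from (3). For $s\notin L$, each change moves $b_s$ upward in $\le_\omega$, which completes (R2). A counterexample to (R3) would cause a rewind at some index $\le s$ after these entries had settled. The last assertions follow from (R1) and Lemma 1. ∎

**Lemma 4.** Let $W$ be a c.e. operator. Apply Lemma 3 with $L=\emptyset$ and
$$\operatorname{sc}(s,v)=|\{e\le s: v\text{ sees }e\in W^{T\oplus Z}\}|.$$
Suppose $\mathcal U$ is good, and put $E=W^{T(\mathcal V)\oplus Z}$. Then, uniformly,
$$E\le_T T(\mathcal U)\oplus Z',\qquad T(\mathcal U)\le_T T(\mathcal V)\oplus Z\oplus E.$$

*Proof.* Let $s$ be true. All large true stages of $\mathcal V$ are eligible for $s$ and see all of $E\cap[0,s]$. By (R3), the true stage $\beta(s)$ already sees all of $E\cap[0,s]$. This gives the first reduction.

For the second, note that in every list
$$b_r\le_\omega b_s\ \Longrightarrow\ r\le_\omega s. \tag{4}$$
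This follows by induction on $s$. Since $L=\emptyset$, the entry $b_s$ is $\le_\omega$-above $b_{s-1}+1$, whose $\omega$-parent is $b_{p_\omega(s)}$.

For a stage $v$, let $b_0,\dots,b_s=v$ be the list just after $v$ is processed. Say that $v$ *certifies* $s$ if $v$ is true and
$$\operatorname{sc}(r,b_r)=|E\cap[0,r]|\quad\text{for all }r\le_\omega s.$$
This is decidable from $T(\mathcal V)\oplus Z\oplus E$. Every true $s$ is certified by $\beta(s)$.

Conversely, suppose $v$ certifies $s$. Assume there is a later rewind at an index $r\le s$, and let the first one occur at stage $v'$. Every stage after $v'$ has its $\omega$-parent either $\ge v'$ or among $b_0,\dots,b_{r-1}$, and these entries are all below $v$. Since the true branch contains $v$, it must pass through $v'$.

So $v'$ is true, and hence so is $b_r\le_\omega v'$. Thus $b_r\le_\omega v$, and $r\le_\omega s$ by (4). But then $\operatorname{sc}(r,v')>|E\cap[0,r]|$, which is impossible at a true stage.

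Therefore $v=\beta(s)$. For large true $t$ we have $\beta(s)\le_\omega\beta(t)$, so $s$ is true by (4). We can thus enumerate $T(\mathcal U)$. Since each true stage determines $T(\mathcal U)$ below it, we can compute $T(\mathcal U)$. ∎

**Lemma 5.** From an index for a $Z'''$-computable system $\mathcal C$ we can effectively obtain a $Z$-computable system $\mathcal U$ and $Z'''$-computable maps $\alpha,\beta$ such that:

- **(J1)** $\beta$ is strictly increasing, and $r\le_k s$ implies $\beta(r)\le_{k+3}\beta(s)$. In particular, $\beta$ preserves $\le_\omega$.
- **(J2)** For $s\ge1$, we have $s\le\alpha(s)\le_\omega\beta(s)$ and $p_{k+3}(\alpha(s))=\beta(p_k(s))$. The stages $s$ and $\alpha(s)$ have the same mark.
- **(J3)** If $\mathcal C$ is good, then so is $\mathcal U$, and $(T(\mathcal U)\oplus Z)'''\le_T T(\mathcal C)\oplus Z'''$ uniformly.

*Proof.* One round consists of Lemma 2 followed by Lemma 4, with $W$ the jump operator. Composing $\iota$ with the two maps of Lemma 3 gives the stated properties with one jump and a shift of one level. Perform three rounds, over the oracles $Z''$, $Z'$ and $Z$. Compose the maps $\alpha$, and separately compose the maps $\beta$. Properties (J1) and (J2) are preserved, with the shifts adding. Iterating the jump reduction gives (J3). ∎

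## 4. Meeting one requirement

**Proposition 6.** From $e$ and an index for a $Z'''$-computable system $\mathcal X$, we can effectively obtain a $Z$-computable system $\mathcal V$. There is a strictly increasing, $\le_\omega$-preserving map from $\mathcal X$ to $\mathcal V$. If $\mathcal X$ is good, then:

- **(a)** $(T(\mathcal V)\oplus Z)'\le_T T(\mathcal X)\oplus Z'''$, uniformly.
- **(b)** $T(\mathcal X)\le_T(T(\mathcal V)\oplus Z)'''$.
- **(c)** If $g=\Phi_e^{T(\mathcal V)\oplus Z}$ is total, then either $g$ is majorized by a function arithmetic in $Z$, or $T(\mathcal X)\le_T g\oplus Z'''$.

The idea is to ask, at each stage $a$ of $\mathcal X$, for a number $x_a$ such that $g$ can still be made arbitrarily large on $[0,x_a]$. If some true $a$ has no such number, then $g$ is arithmetically bounded. Otherwise we make $g$ large enough on $[0,x_a]$ to bound the next true stage after $a$.

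*Proof.* We build systems in the order
$$\mathcal X\longrightarrow\mathcal C\longrightarrow\mathcal U\longrightarrow\mathcal V,$$
where $\mathcal C$ is $Z'''$-computable. By the recursion theorem with parameters, the construction of $\mathcal C$ may use its own index. We first describe everything that is derived from that index.

### 4.1 The systems $\mathcal U$ and $\mathcal V$

Obtain $\mathcal U,\alpha,\beta$ from $\mathcal C$ by Lemma 5. Obtain $\mathcal V,\hat\alpha,\hat\beta$ from $\mathcal U$ by Lemma 3, with the following data.

The loose stages are the marked stages of $\mathcal U$. Let $d(s,v)$ be the least $y\le s$ such that $v$ sees $\Phi_e^{T\oplus Z}(y)$ converge with value at least $s$. If there is no such $y$, let $d(s,v)=s+1$. The score is $s+1-d(s,v)$.

Put $d(s)=d(s,\hat\beta(s))$. This function is $Z'$-computable.

For the rest of §4.1 suppose $\mathcal C$ is good. Let $g=\Phi_e^{T(\mathcal V)\oplus Z}$, which may be partial.

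- **(D1)** If $s$ is true in $\mathcal U$, then $d(s)=s+1$ or $g(d(s))\ge s$.
- **(D2)** Suppose $s$ is marked and $p_k(s)\in S_k(\mathcal U)$ for all $k$. If $y<d(s)$ and $g(y)$ converges, then $g(y)<s$.

Property (D1) holds because $\hat\beta(s)$ is true.

For (D2), let $t$ be a large true stage of $\mathcal U$. By Lemma 1, $p_k(s)\le_k t$ for all $k$. So $\hat\beta(t)$ is eligible for the loose stage $s$. If $g(y)\ge s$, then $d(s,\hat\beta(t))\le y<d(s)$, contradicting (R3). Note that (D2) does not require $s$ itself to be true.

Let $w$ be a stage of $\mathcal C$ and let $m\in\omega$. Say that a stage $s$ of $\mathcal U$ *caps $y$ for $(w,m)$* if $s$ is marked, $y<d(s)$, and
$$p_k(s)\in S_k(\mathcal U)\quad(k\le m+3),\qquad p_k(s)=\beta(w)\quad(k>m+3).$$
Let $\xi(w,m)$ be the least $y$ that no stage caps for $(w,m)$. If every $y$ is capped, let $\xi(w,m)=\infty$.

Given the number $\beta(w)$, the capping relation is decidable from $T(\mathcal U)\oplus Z'$, hence from $(T(\mathcal U)\oplus Z)'$. Two further jumps compute $\xi$, including whether its value is $\infty$. By (J3), we can therefore find, effectively from $e$ and the index of $\mathcal C$, a functional $\Gamma$ with values in $\omega\cup\{\infty\}$ such that
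$$\mathcal C\text{ good}\quad\Longrightarrow\quad\Gamma^{T(\mathcal C)\oplus Z'''}=\xi. \tag{5}$$

### 4.2 The system $\mathcal C$

For a stage $a$ of $\mathcal X$, to *ask at $a$* means the following. Let $w_a$ be the current last stage of $\mathcal C$. Append quiet stages until the last stage sees $\Gamma^{T\oplus Z'''}(w_a,a+1)$ converge. Call that stage $u_a$ and the value $x_a$. Put
$$\pi_k(a)=\begin{cases}w_a&\text{if }x_a<\infty\text{ and }k>a+1,\\ u_a&\text{otherwise.}\end{cases}$$
Thus $w_a\le_\omega\pi_{k+1}(a)\le_\omega\pi_k(a)\le_\omega u_a$.

**Step $0$.** Append the quiet stage $1$, and ask at $0$.

**Step $s\ge1$.** Let $a=p_\omega(s)$. Here the parents of $s$ are taken in $\mathcal X$.

1. Append an unmarked stage $r_s$ with
$$p_k(r_s)=\pi_k(p_k(s))\quad(k\le a+1),\qquad p_k(r_s)=u_a\quad(k>a+1).$$
2. If $x_a=\infty$, go to instruction 3. Otherwise append a marked stage $q_s$ with
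$$p_k(q_s)=r_s\quad(k\le a+1),\qquad p_k(q_s)=w_a\quad(k>a+1).$$
Compute $d(\alpha(q_s))$ using $Z'''$, appending one quiet stage for each step of the computation. If $d(\alpha(q_s))>x_a$, then *abort*: append an unmarked stage $z$ with $p_0(z)=z-1$ and $p_k(z)=r_s$ for $k\ge1$, and append only quiet stages forever after.
3. Ask at $s$.

We check that this defines a system. Inductively we maintain $w_s\ge s+1$ and
$$\pi_k(p_k(s))\le_k w_s\qquad(s\ge1,\ k\in\omega). \tag{6}$$
It follows from (6) that $\pi_k$ preserves $\le_k$ and that $s\mapsto w_s$ preserves $\le_\omega$.

*The stage $r_s$.* We have $p_0(r_s)=u_{s-1}=r_s-1$, so (S1) holds and $r_s\ge s+1$. By (S3) in $\mathcal X$, we have $p_{a+1}(r_s)=\pi_{a+1}(a)=u_a$. For $k\le a$,
$$\pi_{k+1}(p_{k+1}(s))\le_{k+1}\pi_{k+1}(p_k(s))\le_\omega\pi_k(p_k(s)).$$
These facts give (S2). Condition (S3) holds since $u_a\ge a+1$.

*The stage $q_s$.* Condition (S2) follows from $w_a\le_\omega u_a\le_\omega r_s$, and (S3) from $w_a\ge a+1$.

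*The stage $z$.* Condition (S2) follows from $r_s\le_1q_s\le_\omega z-1$, and (S3) is immediate.

*The invariant (6).* If $x_a=\infty$, then $w_s=r_s$, and $p_k(r_s)=\pi_k(p_k(s))$ for all $k$. If $x_a<\infty$, then $q_s\le_\omega w_s$. In that case $\pi_k(p_k(s))\le_k r_s\le_k q_s$ for $k\le a+1$, while $\pi_k(p_k(s))=w_a=p_k(q_s)$ for $k>a+1$.

Every wait appends stages. So the procedure produces a total system whatever index it is given. At the fixed point, $\mathcal C$ is therefore a system, and $\alpha,\beta,d$ are total.

### 4.3 Every step finishes

This subsection does not assume that $\mathcal X$ is good.

*Every question is answered.* Suppose we wait forever while asking at $a$. Then $\mathcal C$ is eventually quiet, so it is good and all stages from $w_a$ on are true. By (5), one of them sees the required computation, a contradiction.

*The construction never aborts.* Suppose it aborts at step $s$, and let $a=p_\omega(s)$. Then $\mathcal C$ is good, and the stages
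$$w_a\le_\omega u_a\le_\omega r_s\le_\omega z$$
are true. Hence $x_a=\xi(w_a,a+1)$ by (5).

Let $q=\alpha(q_s)$, a marked stage of $\mathcal U$. By (J2),
$$p_k(q)=\beta(r_s)\quad(3\le k\le a+4),\qquad p_k(q)=\beta(w_a)\quad(k>a+4).$$
The stage $\beta(r_s)$ is true. Also $q_s\le_0 z$, so $q\le_\omega\beta(q_s)\le_3\beta(z)$. Since $\beta(z)$ is true, $p_k(q)\in S_k(\mathcal U)$ for $k<3$ as well.

We aborted because $x_a<d(q)$. So $q$ caps $x_a$ for $(w_a,a+1)$. This contradicts $x_a=\xi(w_a,a+1)$.

Thus $w_s,u_s,x_s$ are total $Z'''$-computable functions of $s$. The map $s\mapsto\hat\beta(\beta(w_s))$ is strictly increasing and preserves $\le_\omega$, as required.

### 4.4 Verification of (a), (b) and (c)

Now suppose $\mathcal X$ is good. Then $\mathcal C$ is good, $w_s$ is true whenever $s$ is true, and $T(\mathcal C)\le_T T(\mathcal X)\oplus Z'''$ uniformly.

**(a)** By Lemma 3 and (J3), uniformly,
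$$(T(\mathcal V)\oplus Z)'\le_T(T(\mathcal U)\oplus Z)''\le_T T(\mathcal C)\oplus Z'''\le_T T(\mathcal X)\oplus Z'''.$$

For (b) and (c), let $a<s$ be consecutive true stages of $\mathcal X$, so that $a=p_\omega(s)$. We bound $s$ in two cases.

Suppose $x_a<\infty$. Then $q_s$ is true, and hence so is $\alpha(q_s)\ge s$. We did not abort, so $d(\alpha(q_s))\le x_a$. By (D1),
$$s\le\max\bigl(\{x_a\}\cup\{g(y):y\le x_a,\ g(y)\text{ converges}\}\bigr). \tag{7}$$

Suppose $x_a=\infty$. Then $r_s=w_s$ is true and unmarked, with $\omega$-parent $u_a$. In particular $u_a$ is true. By (J2) and (R2), the stage $\hat\alpha(\alpha(r_s))\ge s$ is true in $\mathcal V$, with $\omega$-parent $\hat\beta(\beta(u_a))$. Therefore
$$s\le\text{the next true stage of }\mathcal V\text{ after }\hat\beta(\beta(u_a)). \tag{8}$$

**(b)** The right sides of (7) and (8) define a total function of $a$ that is computable from $(T(\mathcal V)\oplus Z)'''$. Apply (K).

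**(c)** Let $g$ be total. Suppose first that $x_a<\infty$ for every true $a$. Let $H(a)$ be the right side of (7) when $x_a<\infty$, and $0$ otherwise. Then $H\le_T g\oplus Z'''$, and (K) gives $T(\mathcal X)\le_T g\oplus Z'''$.

Otherwise, fix a true $a$ with $x_a=\infty$. Since $u_a$ is true, (5) gives $\xi(w_a,a+1)=\infty$. Let $h(y)$ be the least stage that caps $y$ for $(w_a,a+1)$. Since $\beta(w_a)$ is true, this stage satisfies the hypothesis of (D2). So $g(y)<h(y)$ for every $y$.

The definition of $h$ uses only $\mathcal U$, the function $d$, the number $\beta(w_a)$, and the finitely many sets $S_0(\mathcal U),\dots,S_{a+4}(\mathcal U)$. Hence $h$ is arithmetic in $Z$. ∎

## 5. Proof of Theorem A

Let $i,e$ be arbitrary indices. Apply the coding version of Lemma 2 to $i$ over the oracle $Z'''$, obtaining a system $\mathcal X$. Then apply Proposition 6. This produces an index $b(i,e)$ for a $Z$-computable system $\mathcal V$, which is total for all $i,e,Z$.

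If $\mathcal Y=\Phi_i^{Z^{(4)}}$ is a system, we obtain a strictly increasing, $\le_\omega$-preserving map $\theta:\mathcal Y\to\mathcal V$. It satisfies $\theta(0)>0$, because $\iota(0)=1$.

If $\mathcal Y$ is also good, put $B=T(\mathcal V)\oplus Z$ and $B^+=T(\mathcal Y)\oplus Z^{(4)}$. By (2) and Proposition 6,
$$B'\le_T B^+\le_T B''', \tag{9}$$
where the first reduction has an index $\rho(i,e)$ computable from $i,e$. Moreover, if $g=\Phi_e^B$ is total, then
$$g\text{ is majorized by a function arithmetic in }Z,\quad\text{or}\quad B^+\le_T g\oplus Z'''. \tag{10}$$

**The fixed point.** Given a number $c$, use the $s$-$m$-$n$ theorem to compute indices $i_n$ with $\Phi_{i_n}=\Phi_{\varphi_c(n)}$. This functional is everywhere divergent if $\varphi_c(n)$ diverges.

Define indices $e_n$ by recursion. Write $n=\langle j,l\rangle$, where $l\le n$. From the indices $\rho(i_{m+1},e_m)$ for $m<n$, compute a functional $\Delta_n$ with the following property: whenever these indices give reductions $B_m'\le_T B_{m+1}$ for sets $B_0,\dots,B_n$, we have $\Delta_n^{B_n}=B_0^{(l)}$. Let $e_n$ be an index for $\Phi_j\circ\Delta_n$.

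The function $n\mapsto b(i_{n+1},e_n)$ is total and computable, uniformly in $c$. By the recursion theorem, choose $c$ so that this function is $\varphi_c$.

Fix $X$, and put $Z_n=X^{(4n)}$ and $\mathcal V_n=\Phi_{i_n}^{Z_n}$. Every $\mathcal V_n$ is a total system. It is the output of the construction above over $Z_n$, with input $\mathcal V_{n+1}$ and requirement $e_n$.

**Goodness.** Let $\theta_n:\mathcal V_{n+1}\to\mathcal V_n$ be the associated maps. Since $0<_\omega\theta_m(0)$ for all $m$, the sequence
$$0,\quad\theta_n(0),\quad\theta_n\theta_{n+1}(0),\quad\dots$$
is an infinite $\le_\omega$-chain in $\mathcal V_n$. So every $\mathcal V_n$ is good.

Put $B_n=T(\mathcal V_n)\oplus Z_n$. By (9), $B_n'\le_T B_{n+1}\le_T B_n'''$, the first reduction being uniform in $n$. By Lemma 1 there is an ω-REA operator $J$, independent of $X$, such that $A=J(X)\equiv_T B_0$.

**Part 1.** We have $X^{(4n)}\le_T B_n\le_T A^{(3n)}$ for all $n$. If $A\le_T X^{(k)}$, this is contradictory for $n>k$. So $A\not\le_a X$.

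Also $B_0^{(n)}\le_T B_n\le_T Z_n^{(\omega)}\equiv_T X^{(\omega)}$ uniformly in $n$, using Lemma 1. Hence $A^{(\omega)}\equiv_T X^{(\omega)}$.

**Part 2.** Let $g\le_a A$ be total. Then $g=\Phi_j^{B_0^{(l)}}$ for some $j,l$, so $g=\Phi_{e_n}^{B_n}$ for $n=\langle j,l\rangle$. By (10), either $g$ is majorized by a function arithmetic in $X$, or
$$A\le_T B_{n+1}\le_T g\oplus X^{(4n+3)}.\qquad∎$$

## 6. Proof of Theorem B

We need two known facts. The first is standard (compare [1, §2]).

**Lemma 7.** If $B$ is an arithmetical singleton, there is a function $f\le_a B$ such that every function majorizing $f$ computes $B$.

*Proof.* Put the formula defining $B$ in prenex form. Let $f$ code its least-witness Skolem functions at $B$, with value $0$ where there is no witness. Then $f\le_a B$.

The pairs $(B^*,f^*)$ in which $f^*$ codes Skolem functions witnessing the formula at $B^*$ form a $\Pi^0_1$ class. If $h$ majorizes $f$, the pairs with $f^*\le h$ form a nonempty class that is effectively compact relative to $h$. All its members have first coordinate $B$. Hence $B\le_T h$. ∎

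The second is the inversion theorem for ω-REA operators, due to M. Simpson [8]. The machinery above gives a short proof.

**Lemma 8.** For every ω-REA operator $J$ there is an ω-REA set $X$ with $J(X)\equiv_T\emptyset^{(\omega)}$.

*Proof.* Given an index $i$ and a c.e. operator $W$, apply the coding version of Lemma 2 and then Lemma 4. This always yields a $Z$-computable system $\mathcal V$. If $\mathcal Y=\Phi_i^{Z'}$ is a system, there is again a strictly increasing, $\le_\omega$-preserving map $\mathcal Y\to\mathcal V$ that moves $0$. If $\mathcal Y$ is good and $B=T(\mathcal V)\oplus Z$, then uniformly
$$B\oplus W^B\equiv_T T(\mathcal Y)\oplus Z'. \tag{11}$$

Form a tower of these steps by the recursion theorem, as in §5, now with $Z_n=\emptyset^{(n)}$. As there, all its systems are good. Put $B_n=T(\mathcal V_n)\oplus Z_n$, and let $X\equiv_T B_0$ be the ω-REA set given by Lemma 1.

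The operators $W$ are chosen by recursion on $n$. The first $n$ steps supply indices for $J_n(X)\equiv_T B_n$. At step $n$, use the $n$-th c.e. operator of $J$ composed with the reduction of $J_n(X)$ to $B_n$. Then (11) supplies indices for $J_{n+1}(X)\equiv_T B_{n+1}$.

Since $\emptyset^{(n)}\le_T B_n\le_T\emptyset^{(\omega)}$ uniformly, we get $J(X)\equiv_T\bigoplus_n B_n\equiv_T\emptyset^{(\omega)}$. ∎

*Proof of Theorem B.* Let $J$ be the operator of Theorem A, so that $X<_a J(X)$ for every $X$. Suppose $B$ is an arithmetical singleton with $X\le_a B\le_a J(X)$, and take $f$ from Lemma 7.

If $f$ is majorized by a function arithmetic in $X$, then $B\le_a X$. Otherwise Theorem A gives $J(X)\le_a f\oplus X\le_a B$. So no arithmetical singleton lies strictly between $X$ and $J(X)$.

Taking $X=\emptyset$ proves part 1. Taking $X$ from Lemma 8 proves part 2. ∎

Every noncomputable c.e. set computes a 1-generic set. The analogue of this fails too.

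**Corollary 9.** There is a non-arithmetic ω-REA set $A$ such that no arithmetically Cohen generic set is arithmetic in $A$.

*Proof.* Let $A=J(\emptyset)$, and suppose $G_0\oplus G_1\le_a A$ is arithmetically generic. No arithmetic function majorizes the principal function of $G_0$. By Theorem A, $A\le_a G_0$. Hence $G_1\le_a G_0$, contradicting genericity. ∎
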